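\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}{Definition}

\renewcommand{\phi}{\varphi}
\newcommand{\Lw}{\ensuremath{\mathcal{L}_{\omega_1,\omega}}}
\newcommand{\bk}{\ensuremath{\mathbf{K}}}
\newcommand{\cont}{\ensuremath{2^{\aleph_0}}}

\begin{document}

\title{Amalgamation and joint embedding in $\aleph_1$\\ are not absolute}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The \emph{amalgamation spectrum} of a sentence of $\Lw$ is the class of infinite cardinals in which its models exist and can be amalgamated. Milovich, Sinapova and Souldatos asked whether membership of $\aleph_1$ in this spectrum is absolute. We show that it is not. There is a computable structure whose Scott sentence has models of all infinite cardinalities and has amalgamation exactly below $\cont$. There is also a universal sentence for which absoluteness fails between models of GCH. Finally, we determine all amalgamation spectra below the first weakly inaccessible cardinal: they are the spectra of $\Pi^1_2$ sentences. All three results hold for joint embedding as well.
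\end{abstract}

\section{Introduction}

For a sentence of $\Lw$, having a model of cardinality $\aleph_0$ or $\aleph_1$ is an absolute property, while having a model of cardinality $\aleph_2$ is not \cite{FHK}. Amalgamation in $\aleph_0$ cannot be changed by forcing \cite{B}, while amalgamation in $\aleph_2$ is not absolute \cite{MS}, \cite{SS}. Milovich and Souldatos \cite{MS} list the absoluteness of amalgamation in $\aleph_1$, and of joint embedding in $\aleph_1$, as open problems. Sinapova and Souldatos \cite{SS} pose the first problem again. In this paper, we answer both questions negatively.

As in \cite{SS}, an \emph{embedding} is an isomorphism onto a substructure. All vocabularies are countable.

\begin{defn}
Let $\phi$ be a sentence of $\Lw$ with a model of infinite cardinality $\kappa$.
\begin{enumerate}
\item $\phi$ has \emph{amalgamation}, or $AP$, in $\kappa$ if, for any models $M_0,M_1,M_2$ of $\phi$ of cardinality $\kappa$ and embeddings $f_i:M_0\to M_i$ ($i=1,2$), there are a model $N$ of $\phi$ and embeddings $g_i:M_i\to N$ with $g_1f_1=g_2f_2$.
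\item $\phi$ has \emph{joint embedding}, or $JEP$, in $\kappa$ if any two models of $\phi$ of cardinality $\kappa$ embed into a common model of $\phi$.
\end{enumerate}
The cardinals in which these properties hold form the \emph{$AP$ spectrum} and the \emph{$JEP$ spectrum} of $\phi$.
\end{defn}

There are three results. The first, proved in Section 2, shows that $AP$ in $\aleph_1$ and $JEP$ in $\aleph_1$ can each be equivalent to the failure of the Continuum Hypothesis. The examples are Scott sentences, and the result is the same whether we use embeddings or elementary embeddings.

\begin{thm}\label{Scott}
There are computable structures $\mathcal{A}$ and $\mathcal{B}$, with computable $\Pi_2$ Scott sentences $\phi_{\mathcal{A}}$ and $\phi_{\mathcal{B}}$, such that for every infinite $\kappa$,
\begin{enumerate}
\item $\phi_{\mathcal{A}}$ has $AP$ in $\kappa$ iff $\kappa<\cont$,
\item $\phi_{\mathcal{B}}$ has $JEP$ in $\kappa$ iff $\kappa<\cont$.
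\end{enumerate}
Each sentence has models of all infinite cardinalities, and all embeddings between its models are $\mathcal{L}_{\infty,\omega}$-elementary.
\end{thm}

In Section 3, we show that fixing cardinal arithmetic does not restore absoluteness. A sentence is \emph{universal} if it is a countable conjunction of sentences $(\forall\bar{x})\psi(\bar{x})$, with $\psi$ a quantifier-free formula of $\Lw$. Its models form an abstract elementary class under the substructure relation.

\begin{thm}\label{Universal}
For every $\Pi^1_3$ statement $\Theta$ of second-order arithmetic, there are universal sentences $\phi_1$ and $\phi_2$, with models of all infinite cardinalities, such that the following are equivalent for every infinite $\kappa$:
\begin{enumerate}
\item $\phi_1$ has $AP$ in $\kappa$,
\item $\phi_2$ has $JEP$ in $\kappa$,
\item $\kappa=\aleph_0$ or $\Theta$ is true.
\end{enumerate}
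\end{thm}

In Section 4, we describe the spectra of arbitrary sentences.

\begin{defn}
Let $\bar{R}$ and $\bar{S}$ be disjoint relational vocabularies, and let $\theta$ be a sentence of $\Lw(\bar{R},\bar{S})$. We write $X_\theta$ for the class of infinite $\kappa$ such that every $\bar{R}$-structure of cardinality $\kappa$ expands to a model of $\theta$. The classes $X_\theta$ are the \emph{$\Pi^1_2$ spectra}.
\end{defn}

\begin{thm}\label{Spectra}
The $AP$ spectra, the $JEP$ spectra and the $\Pi^1_2$ spectra have the same restrictions to the cardinals below the first weakly inaccessible. Under GCH, they have the same restrictions to the cardinals below the first measurable that are not weakly compact.
\end{thm}

If the large cardinal in question does not exist, the bound is dropped. The rest of the introduction recalls earlier work and the facts that we need about Fra\"{i}ss\'{e} limits.

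\subsection{Background on amalgamation spectra}

Milovich and Souldatos \cite{MS} obtained non-absoluteness of $AP$ under GCH in cardinals from $\aleph_2$ upward. The other earlier result closest to ours is the following, from \cite{SS}.

\begin{thm}[Sinapova, Souldatos]
There is a sentence of $\Lw$ that has a model of infinite cardinality $\kappa$ iff $\kappa\leq\cont$ or some Kurepa tree has at least $\kappa$ cofinal branches. It has $AP$ exactly in the uncountable cardinals in which it has models.
\end{thm}

Here the $AP$ spectrum varies because the existence of models varies. That cannot happen in $\aleph_1$. Our sentences have models of every infinite cardinality in every model of set theory, and what varies is the existence of amalgams.

We use two further ideas from earlier work. In Sections 2 and 3, we keep amalgamation easy by imposing constraints only on tuples that are marked by a relation. Baldwin and Shelah \cite{BS} used a device of this kind. In Section 4, we obtain maximal models from the absence of countably complete ultrafilters. This idea is due to Magidor, and Boney and Souldatos \cite{BoS} used it in studying joint embedding.

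\subsection{Fra\"{i}ss\'{e} limits}

Let $\bk$ be a class of finite structures in a relational vocabulary. We call $\bk$ a \emph{Fra\"{i}ss\'{e} class} if it contains the empty structure, has countably many isomorphism types, is closed under isomorphism and substructure, and has amalgamation. Let $\phi_{\bk}$ be the sentence saying of a structure $M$ that
\begin{enumerate}
\item all finite substructures of $M$ are in $\bk$, and
\item whenever $B\subseteq M$ is finite and $B'\in\bk$ extends $B$ by one point, $B'$ embeds into $M$ over $B$.
\end{enumerate}
The statements in (2) are the \emph{extension axioms}. By Fra\"{i}ss\'{e}'s theorem \cite{H}, $\phi_{\bk}$ has a unique countable model, the \emph{limit} of $\bk$. The finite partial isomorphisms between any two models of $\phi_{\bk}$ have the back-and-forth property. Hence $\phi_{\bk}$ is a Scott sentence for the limit, and embeddings between its models are $\mathcal{L}_{\infty,\omega}$-elementary.

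We use the following effective version, from \cite[Section 1.2]{GKS}.

\begin{thm}[Goncharov, Knight, Souldatos]\label{Effective}
Let $\bk$ be a Fra\"{i}ss\'{e} class in a computable vocabulary. Suppose $(C_i)_{i\in\omega}$ lists $\bk$ up to isomorphism, the atomic diagram of $C_i$ and a canonical index for its universe are computable uniformly in $i$, and the relation ``$f$ embeds $C_i$ into $C_j$'' is computable. Then the limit of $\bk$ has a computable copy.
\end{thm}

In both classes of Section 2, a member is specified by a finite table, and we can decide which tables specify members. So Theorem \ref{Effective} applies, and $\phi_{\bk}$ can be written as a computable $\Pi_2$ sentence.

\section{Scott sentences with a threshold at $\cont$}

To characterize the beth numbers, Goncharov, Knight and Souldatos \cite{GKS} take Fra\"{i}ss\'{e} limits of colorings that record where two binary sequences first differ, without recording the sequences. This bounds the size of the models while leaving only countably many types. Their construction builds on \cite{So}, and the first complete sentence characterizing $\cont$ is due to Malitz \cite{M}. We use the same colorings, but we let distinct points stand for the same sequence. There is then no bound on the size of a model, but a model of size $\cont$ can use up all of the sequences.

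For $x,y\in 2^\omega$, let $\Delta(x,y)$ be the least $n$ with $x(n)\neq y(n)$, or $\infty$ if $x=y$.

\begin{defn}
A \emph{splitting function} on a set $X$ is a symmetric function $d:X^2\to\omega\cup\{\infty\}$ such that for all $u,v,w\in X$,
\begin{enumerate}
\item $d(u,u)=\infty$,
\item if $d(u,v)\neq d(u,w)$, then $d(v,w)=\min\{d(u,v),d(u,w)\}$,
\item if $d(u,v)=d(u,w)$, then $d(v,w)>d(u,v)$ or $d(v,w)=\infty$.
\end{enumerate}
A \emph{representation} of $d$ on $Y\subseteq X$ is a function $f:Y\to 2^\omega$ with $\Delta(f(u),f(v))=d(u,v)$ for all $u,v\in Y$.
\end{defn}

Clauses (2) and (3) are condition $(\bigstar)$ of \cite{GKS}, with the extra value $\infty$. Every function $f:X\to 2^\omega$ represents a splitting function. The next lemma gives the converse.

\begin{lem}\label{Represent}
Let $d$ be a splitting function on $X$.
\begin{enumerate}
\item Any representation of $d$ on a subset of $X$ extends to one on $X$.
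\item If $f$ and $g$ represent $d$ on $X$, then $g=h\circ f$ for some $\Delta$-preserving permutation $h$ of $2^\omega$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), by Zorn's Lemma, it is enough to extend a representation $f$ on $Y$ to one more point $u$. Fix $n$. We need $f(u)(n)=f(v)(n)$ for all $v\in Y$ with $d(u,v)>n$, and $f(u)(n)\neq f(v)(n)$ for all $v\in Y$ with $d(u,v)=n$. If $v$ and $w$ make demands of the same kind, then $d(v,w)>n$, so $f(v)(n)=f(w)(n)$. If they make demands of different kinds, then $d(v,w)=n$, so $f(v)(n)\neq f(w)(n)$. Thus the demands are compatible.

For (2), the map $f(u)\mapsto g(u)$ is well defined, and it represents $\Delta$ on the range of $f$. By (1), it extends to a $\Delta$-preserving map $h:2^\omega\to 2^\omega$. For each $n$, the map that $h$ induces on $2^n$ is injective, and hence surjective. So the range of $h$ is dense. It is also compact, so $h$ is onto.
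\end{proof}

\subsection{Amalgamation}

The vocabulary has unary predicates $V$ and $C$, a binary predicate $E$, and ternary predicates $D_n$ for $n\in\omega\cup\{\infty\}$. A structure is \emph{admissible} if it satisfies the following.
\begin{enumerate}
\item $V$ and $C$ partition the universe, and $E$ is a graph on $V$.
\item Each $D_n$ is a subset of $C\times V^2$. For $c\in C$ and $u,v\in V$, there is exactly one $n$ with $D_n(c,u,v)$. We call it $d_c(u,v)$.
\item Each $d_c$ is a splitting function on $V$, and $d_c(u,v)<\infty$ whenever $E(u,v)$.
\end{enumerate}
A structure is admissible iff all of its finite substructures are. Let $\bk$ be the class of finite admissible structures.

By a \emph{coloring} of a graph, we mean a map from its vertices into $2^\omega$ that gives different values to adjacent vertices. By Lemma \ref{Represent}, clause (3) says that each $d_c$ is represented by a coloring.

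\begin{lem}\label{SmallAP}
Let $A_1$ and $A_2$ be admissible structures of cardinality less than $\cont$, whose intersection is a common substructure $A_0$. Then there is an admissible structure on $A_1\cup A_2$ extending both.
\end{lem}

\begin{proof}
We add no edges. For each $c\in C$, we must color the combined graph in a way that respects the given values of $d_c$.

Suppose $c\in A_0$. Represent $d_c$ on $V^{A_0}$, and extend this representation separately to $V^{A_1}$ and to $V^{A_2}$. The union is a coloring, since each edge lies in $A_1$ or in $A_2$.

Suppose $c\in A_1\setminus A_0$. Represent $d_c$ on $V^{A_1}$. This uses fewer than $\cont$ values, so we can give the remaining vertices distinct unused values. The case $c\in A_2\setminus A_0$ is symmetric.
\end{proof}

In particular, $\bk$ is a Fra\"{i}ss\'{e} class. Let $\mathcal{A}$ be a computable copy of its limit, and let $\phi_{\mathcal{A}}=\phi_{\bk}$.

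\begin{lem}\label{Extend}
Let $\kappa$ be infinite, and let $A$ be an admissible structure of cardinality at most $\kappa$ whose graph has a coloring. Then $A$ is a substructure of a model $M$ of $\phi_{\mathcal{A}}$ of cardinality $\kappa$. Moreover, the vertices of $M\setminus A$ can be well ordered so that each has only finitely many neighbors that are earlier or in $A$.
\end{lem}

\begin{proof}
We build a continuous chain of admissible structures, starting from $A$ and adding one point at a time. Each new vertex has finitely many neighbors when it is added. So a coloring of $A$ can be extended along the chain, and every graph in the chain has a coloring.

Suppose we have reached $A'$. Let $B\subseteq A'$ be finite, and let $B'=B\cup\{b\}\in\bk$, where $b\notin A'$. We make $A'\cup\{b\}$ into an admissible structure extending $A'$ and $B'$.

Suppose $b$ is a vertex. We give it only the edges that it has in $B'$. For each $c\in C^{A'}$, fix a representation $f_c$ of $d_c$ on $V^{A'}$. If $c\in B$, choose $f_c(b)$ by extending $f_c\restriction V^B$ to a representation on $V^{B'}$. If $c\notin B$, let $f_c(b)$ be any value outside the finite set $f_c[V^B]$. In both cases, $f_c$ remains a coloring.

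Suppose $b\in C$. Represent $d_b$ on $V^B$. There are $\cont$ unused values, and the graph of $A'$ has a coloring, so we can color the rest of the graph with unused values.

In $\kappa$ such steps, we can add $\kappa$ points and meet all extension requirements over the structure from which we started. Repeating this $\omega$ times gives $M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Scott} for $\mathcal{A}$]
By Lemma \ref{Extend}, there are models of all infinite cardinalities. If $\kappa<\cont$, then every graph of cardinality at most $\kappa$ has a coloring. So Lemmas \ref{SmallAP} and \ref{Extend} give $AP$ in $\kappa$.

Now let $\kappa\geq\cont$. Let $A$ consist of a set $U$ of $\cont$ pairwise non-adjacent vertices, together with one vertex $v$ adjacent to all of them. Apply Lemma \ref{Extend} to get a model $M_2\supseteq A$ of cardinality $\kappa$, and let $M_0=M_2\setminus\{v\}$.

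We claim that $M_0$ is a model. Let $B'\in\bk$ be a one-point extension of a finite $B\subseteq M_0$. By Lemma \ref{SmallAP}, some member of $\bk$ contains two distinct copies of $B'$ over $B$. It embeds into $M_2$ over $B$, and one of the two copies avoids $v$. This proves the claim.

Any bijection from $U$ onto $2^\omega$ is a coloring of $U$. Using the well ordering from Lemma \ref{Extend}, we extend such a bijection to a coloring $f$ of the graph of $M_0$. Adjoin to $M_0$ a new element $c\in C$, with $d_c$ represented by $f$. Extend the result to a model $M_1$ of cardinality $\kappa$.

Suppose $N$ is an amalgam of $M_1$ and $M_2$ over $M_0$. We identify $c$, $v$ and the elements of $U$ with their images in $N$. By Lemma \ref{Represent}, $f\restriction U$ extends to a representation $g$ of $d_c$ on $V^N$. Since $f[U]=2^\omega$, there is $u\in U$ with $g(u)=g(v)$. Then $d_c(u,v)=\infty$, although $u$ and $v$ are adjacent. This is a contradiction.
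\end{proof}

\subsection{Joint embedding}

For the second example, the vocabulary has a unary predicate $P$ and binary predicates $D_n$, for $n\in\omega\cup\{\infty\}$. Let $\bk'$ consist of the finite structures in which the $D_n$ describe a splitting function $d$ on the universe, and $d(u,v)<\infty$ whenever $u\in P$ and $v\notin P$.

Call a structure $M$ \emph{full} if the $D_n$ describe a splitting function with a representation $f$ such that $f[P]$ and $f[M\setminus P]$ are disjoint dense subsets of $2^\omega$, and all non-empty fibers of $f$ are infinite. There are full structures of every infinite cardinality.

\begin{lem}
$\bk'$ is a Fra\"{i}ss\'{e} class, and the models of $\phi_{\bk'}$ are exactly the full structures.
\end{lem}

\begin{proof}
Let $M$ be full, with representation $f$. Its finite substructures are in $\bk'$. Let $B\subseteq M$ be finite, let $B\cup\{b\}\in\bk'$, and extend $f\restriction B$ to a representation sending $b$ to some $x\in 2^\omega$. If $x\in f[B]$, we can send $b$ to any point of $f^{-1}(x)\setminus B$. Otherwise, all $y$ sufficiently close to $x$ satisfy $\Delta(y,f(u))=\Delta(x,f(u))$ for every $u\in B$, and density provides a suitable image for $b$ on the required side of $P$. So $M$ satisfies the extension axioms. It follows that $\bk'$ has amalgamation, since we can embed the given structures into $M$ over their common part.

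Conversely, let $M\models\phi_{\bk'}$, and let $f$ represent its splitting function. The sets $f[P]$ and $f[M\setminus P]$ are disjoint, and the extension axioms make the non-empty fibers infinite. Suppose $f(u)$ extends $s\in 2^n$. Both in $P$ and outside $P$, there are points $v$ with $d(u,v)=n$ and points $w$ with $d(u,w)=n+1$. So both sets contain extensions of $s0$ and of $s1$. By induction on $n$, both sets are dense.
\end{proof}

Let $\mathcal{B}$ be a computable copy of the limit of $\bk'$, and let $\phi_{\mathcal{B}}=\phi_{\bk'}$.

\begin{proof}[Proof of Theorem \ref{Scott} for $\mathcal{B}$]
Let $M_1$ and $M_2$ be disjoint full structures of cardinality $\kappa<\cont$, with representations $f_1$ and $f_2$. Regard $2^\omega$ as a group under coordinatewise addition modulo $2$. Choose $t\in 2^\omega$ that is not of the form $f_1(u)+f_2(v)$. Translation by $t$ preserves $\Delta$, and $f_1$ and $t+f_2$ have disjoint ranges. Together they define a full structure extending both $M_1$ and $M_2$.

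Now let $\kappa\geq\cont$. Take full structures $M_1$ and $M_2$ of cardinality $\kappa$ such that $f_1[P^{M_1}]$ and $f_2[M_2\setminus P^{M_2}]$ have countable complements in $2^\omega$. Suppose both embed into a model $N$, with representation $g$. By Lemma \ref{Represent}(2), both $g[P^N]$ and $g[N\setminus P^N]$ have countable complements. This is impossible, since they are disjoint.
\end{proof}

\section{Absoluteness fails under GCH}

In this section, we prove Theorem \ref{Universal}. We use Shoenfield's tree representation of $\Sigma^1_2$ sets \cite[Chapter 25]{J}. Write $\Theta$ in the form
\[
(\forall x\in 2^\omega)(\exists z\in 2^\omega)\ [\,T(x,z)\text{ is well founded}\,].
\]
Here $T(x,z)\subseteq\omega^{<\omega}$ is a tree, and membership of $s$ in it is computed from $s$ and the first $|s|$ digits of $x$ and $z$.

A \emph{ranking} of a tree in a linear order $L$ is a map into $L$ that strictly decreases when a node is properly extended. List $\omega^{<\omega}$ as $(s_i)_{i\in\omega}$, with $|s_i|\leq i$. For a linear order $L$ on $\omega$, let $S(x,L)$ be the tree of pairs $(t,r)\in\bigcup_n 2^n\times\omega^n$ such that $r(j)<_L r(i)$ whenever $i,j<|t|$, the nodes $s_i,s_j$ are in $T(x,z)$ for $z\supseteq t$, and $s_j$ properly extends $s_i$. Then $S(x,L)$ has an infinite branch iff some $T(x,z)$ has a ranking in $L$.

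\begin{defn}
A \emph{labeled graph} is a directed graph without loops, with the following data.
\begin{enumerate}
\item Each vertex $y$ carries a real $x_y\in 2^\omega$, linear orders $L_y$ and $L'_y$ on $\omega$, and a ranking of $S(x_y,L_y)$ in $L'_y$.
\item If there is an edge from $y$ to $y'$, then $x_y=x_{y'}$, and the edge carries an embedding of $L_y$ into the predecessors of some point of $L_{y'}$.
\end{enumerate}
A \emph{solution} assigns to each vertex $y$ either an infinite descending sequence in $L_y$ or $L'_y$, or a natural number. Two vertices joined by an edge may not receive the same number.
\end{defn}

The restriction of a solution to an induced subgraph is again a solution.

\begin{lem}\label{Solutions}
Every countable labeled graph has a solution. If $\Theta$ is true, then every labeled graph has a solution. If $\Theta$ is false, then in each uncountable cardinality there is a labeled graph with no solution.
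\end{lem}

\begin{proof}
In a countable graph, we give the vertices distinct numbers.

Suppose $\Theta$ is true. For each $x$, choose a countable ordinal $\alpha_x$ in which some $T(x,z)$ has a ranking, and an injection $e_x:\alpha_x\to\omega$. Consider a vertex $y$. If $L_y$ or $L'_y$ is not a well ordering, we assign to $y$ a descending sequence. Otherwise, $S(x_y,L_y)$ has no infinite branch, so the order type $\beta_y$ of $L_y$ is less than $\alpha_{x_y}$. We assign to $y$ the number $e_{x_y}(\beta_y)$. If two such vertices are joined by an edge, they have the same real and different order types, so they receive different numbers.

Suppose $x$ is a counterexample to $\Theta$. For each infinite $\beta<\omega_1$, take a well ordering $L_\beta$ of $\omega$ of type $\beta$. The countable tree $S(x,L_\beta)$ is well founded, so it has a ranking in some well ordering $L'_\beta$ of $\omega$. These data define a vertex $y_\beta$. For all $\beta<\gamma$, we put an edge from $y_\beta$ to $y_\gamma$, carrying the embedding onto an initial segment. A solution would give distinct natural numbers to $\aleph_1$ vertices. For larger cardinalities, we add isolated copies of one vertex.
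\end{proof}

The label of a vertex is a real, which we code by countably many unary predicates. We code the labels of edges by binary predicates. All of the conditions on labels and solutions are Borel conditions on these codes, so they are expressed by quantifier-free formulas of $\Lw$. It follows that the two sentences below are universal.

\begin{proof}[Proof of Theorem \ref{Universal}]
The sentence $\phi_1$ says the following.
\begin{enumerate}
\item The universe is partitioned into sets $Y$, $P$ and $Q$, and $Y$ is a labeled graph.
\item A binary relation assigns to each $p\in P\cup Q$ a subset $Y_p$ of $Y$.
\item For each $p\in P$ and $q\in Q$, countably many relations with arguments $(p,q,y)$ code a solution on $Y_p\cap Y_q$.
\end{enumerate}
It has models of all cardinalities, since $Y$ may be empty.

Suppose $\kappa=\aleph_0$ or $\Theta$ is true. Let $M_1$ and $M_2$ be models of cardinality $\kappa$ whose intersection is a common substructure $M_0$. Form the union, adding no edges and no instances of the relation $y\in Y_p$. We need a solution for each pair $(p,q)$. If $p,q\in M_0$, the two given solutions agree on $M_0$, and their union is a solution because each edge lies in $M_1$ or in $M_2$. If $p$ and $q$ lie in one $M_i$ but are not both in $M_0$, then $Y_p\cap Y_q\subseteq M_i$, and the given solution serves. In the remaining case, no tuple $(p,q,y)$ lies in either $M_i$, so we are free to use any solution. One exists by Lemma \ref{Solutions}. Thus $AP$ holds in $\kappa$.

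Suppose $\kappa$ is uncountable and $\Theta$ is false. Let $M_0$ be a labeled graph of cardinality $\kappa$ with no solution, with $P=Q=\emptyset$. Form $M_1$ by adding one point $p\in P$ with $Y_p=Y$. Form $M_2$ by adding one point $q\in Q$ with $Y_q=Y$. In an amalgam, the solution attached to $(p,q)$ would restrict to a solution on $M_0$. So $AP$ fails in $\kappa$.

The sentence $\phi_2$ says that the universe is partitioned into a labeled graph $Y$ and a set $P$, and that each $p\in P$ carries a solution on all of $Y$. If $\kappa=\aleph_0$ or $\Theta$ is true, we make the disjoint union of two models of cardinality $\kappa$ into a model by giving each $p$ a solution on the other graph. Otherwise, take a model of cardinality $\kappa$ with $P\neq\emptyset$, and one with $P=\emptyset$ whose graph has no solution. These do not embed into a common model.
\end{proof}

The statement that every real is constructible is $\Pi^1_3$. It holds in $L$ and fails after we add a Cohen real. This gives the following.

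\begin{cor}
There is a universal sentence that has $AP$ in every infinite cardinal in $L$, and in no uncountable cardinal in $L[c]$, where $c$ is a Cohen real. The same is true for $JEP$. Both models satisfy GCH, and they have the same cardinals.
\end{cor}

\section{The spectra are the $\Pi^1_2$ spectra}

One half of Theorem \ref{Spectra} needs no restriction on the cardinals.

\begin{prop}\label{Upper}
Every $AP$ spectrum and every $JEP$ spectrum is a $\Pi^1_2$ spectrum.
\end{prop}

\begin{proof}
Let $\bar{R}$ describe three structures and two maps on the same set, with functions replaced by their graphs. Let $\bar{S}$ describe one more structure and two more maps. Let $\theta$ say that the last structure satisfies $\phi$, and that if $\bar{R}$ describes an amalgamation problem for models of $\phi$, then $\bar{S}$ solves it. By the L\"{o}wenheim--Skolem Theorem, an amalgam of models of cardinality $\kappa$ can be taken to have cardinality $\kappa$. So $X_\theta$ is the $AP$ spectrum of $\phi$. The argument for $JEP$ is the same.
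\end{proof}

For the other half, we need structures that cannot grow when they are placed in an amalgam.

\subsection{Maximal models}

Let $\tau_0$ consist of binary predicates $E$ and $F$, unary predicates $N$ and $N_n$ for $n\in\omega$, and unary function symbols $\pi_0$ and $\pi_1$. Form $\tau$ by adding a predicate for each first-order $\tau_0$-formula with at least one free variable. Let $\sigma$ be the $\tau$-sentence saying the following.
\begin{enumerate}
\item Each added predicate is equivalent to its formula.
\item The sets $N_n$ are distinct singletons, and $N$ is their union.
\item For all $u,v$, there is $w$ with $\pi_0(w)=u$ and $\pi_1(w)=v$.
\end{enumerate}
The sentence $\sigma$ has models of all infinite cardinalities. An embedding between two of its models is elementary and maps $N$ onto $N$.

\begin{defn}
An infinite cardinal $\kappa$ is \emph{tight} if some model of $\sigma$ of cardinality $\kappa$ has no proper extension to a model of $\sigma$.
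\end{defn}

\begin{lem}\label{Tight}
Every infinite cardinal below the first weakly inaccessible is tight. Under GCH, so is every infinite cardinal below the first measurable that is not weakly compact.
\end{lem}

\begin{proof}
Let $H$ be an elementary substructure of $(H(\kappa^+),\in)$ of cardinality $\kappa$, with $\kappa+1\subseteq H$. Then $H$ is transitive. We make it a model of $\sigma$, with $E$ the membership relation, $N_n=\{n\}$, and $F$ the graph of a bijection from $\kappa$ onto $H$. Suppose $H'\models\sigma$ is a proper extension.

Call $a\in H$ \emph{fixed} if it has no new $E$-members in $H'$. The ordinal $\omega$ is fixed. Because of $F$, the ordinal $\kappa$ is not. Let $\lambda\leq\kappa$ be the least ordinal that is not fixed, and let $j$ be a new member of $\lambda$. In $H'$, the ordinal $j$ lies above every $\alpha<\lambda$, since these ordinals are fixed. It follows that $\lambda$ is a limit ordinal.

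If some $\mu<\lambda$ mapped cofinally into $\lambda$, there would be such a map $g$ in $H$. Since $\mu$ is fixed, $j$ would lie below $g(\xi)$ for some $\xi<\mu$. So $\lambda$ is a regular uncountable cardinal. If $\lambda=\mu^+$, then $H'$ contains an injection from $j$ into $\mu$. Since $\mu$ is fixed, this gives an actual injection from $\lambda$ into $\mu$, which is impossible. Thus $\lambda$ is weakly inaccessible. This proves the first statement.

Now assume GCH. If $\lambda<\kappa$, then $H$ contains all $\omega$-sequences of subsets of $\lambda$. The sets $X\subseteq\lambda$ with $H'\models jEX$ form a non-principal ultrafilter, which is countably complete because $\omega$ is fixed. So there is a measurable cardinal below $\kappa$.

If $\lambda=\kappa$, then $\kappa$ is inaccessible. If it is not weakly compact, then $H$ contains a $\kappa$-Aronszajn tree. Each level of the tree is fixed, being the image of a smaller ordinal under a map in $H$. The predecessors in $H'$ of a node of level $j$ then give a cofinal branch. This contradiction shows that $\kappa$ is weakly compact.
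\end{proof}

\subsection{Realizing a spectrum}

Fix a sentence $\theta$ of $\Lw(\bar{R},\bar{S})$, where $\bar{R}$ and $\bar{S}$ are disjoint from $\tau$. A \emph{block} is a $(\tau\cup\bar{R})$-structure satisfying $\sigma$. A \emph{certificate} for a block $U$ is one of the following:
\begin{enumerate}
\item an interpretation of $\bar{S}$ on $U$ that makes $\theta$ true, or
\item a second model of $\sigma$ on the set $U$, together with a non-surjective embedding of $U\restriction\tau$ into it.
\end{enumerate}
A certificate is a family of relations on $U$ satisfying a certain sentence of $\Lw$. By the L\"{o}wenheim--Skolem Theorem, $U$ has a certificate of the second kind iff $U\restriction\tau$ has a proper extension satisfying $\sigma$. Since $\tau$ and $\bar{R}$ can be interpreted independently, we have the following equivalence.
\begin{equation}\label{star}\tag{$*$}
\text{All blocks of cardinality $\kappa$ have certificates iff $\kappa\in X_\theta$ or $\kappa$ is not tight.}
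\end{equation}

We now define a sentence $\phi_\theta$. Its vocabulary contains $\tau\cup\bar{R}$, unary predicates $W$ and $Q$, and a binary predicate assigning to each $z\notin W$ a subset $W_z$ of $W$. It also contains a copy of each relation symbol used in certificates, with one extra argument for $z$. Call $z\notin W$ \emph{valid} if $W_z$ is closed under $\pi_0$ and $\pi_1$, the induced structure on $W_z$ is a block, and the relations indexed by $z$, restricted to $W_z$, form a certificate for that block.

The sentence $\phi_\theta$ says that $W$ is non-empty with finite complement, that $\pi_0$ and $\pi_1$ map $W$ into $W$ and fix all other points, and that at least one of the following holds:
\begin{enumerate}
\item[(a)] $W$ is a block, and there is at most one point outside $W$,
\item[(b)] $W$ is the union of the sets $W_z$, for $z$ valid.
\end{enumerate}
By (a), $\phi_\theta$ has models of all infinite cardinalities.

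\begin{thm}\label{Realize}
For every infinite $\kappa$, the following are equivalent:
\begin{enumerate}
\item $\phi_\theta$ has $AP$ in $\kappa$,
\item $\phi_\theta$ has $JEP$ in $\kappa$,
\item $\kappa\in X_\theta$ or $\kappa$ is not tight.
\end{enumerate}
\end{thm}

\begin{proof}
Assume (3). In any model of cardinality $\kappa$, the set $W$ is a finite union of blocks that have certificates. In case (b), this is immediate, and in case (a), it follows from \eqref{star}.

Let $M_1$ and $M_2$ be models of cardinality $\kappa$ that are disjoint or intersect in a common substructure. The function symbols are unary, so the union of $M_1$ and $M_2$ is a structure extending both. Its $W$-part is again a finite union of blocks that have certificates. For each of these blocks, add a new point $z$, let $W_z$ be the block, and attach a certificate to $z$. The result satisfies (b), whether or not the old points are still valid. This proves (1) and (2).

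Assume that (3) fails. By \eqref{star}, some block $U$ of cardinality $\kappa$ has no certificate. Let $M_0$ be a model with universe $W=U$. Form $M_1$ by adding one point outside $W$ that satisfies $Q$, and $M_2$ by adding one point outside $W$ that does not. All three structures satisfy (a). It is enough to show that no model $M$ contains copies of both $M_1$ and $M_2$.

Such an $M$ has at least two points outside $W$, so it satisfies (b). Let $z_1,\ldots,z_k$ be its valid points, and identify $U$ with its image in the copy of $M_1$. We claim that $U\subseteq W_{z_i}$ for some $i$. If not, choose $u_i\in U\setminus W_{z_i}$ for each $i$. By clause (3) of $\sigma$, there is $w\in U$ from which every $u_i$ is obtained by repeatedly applying $\pi_0$ and $\pi_1$. Now $w$ lies in some $W_{z_i}$, and this set is closed under both functions. So it contains $u_i$, which is a contradiction.

Since $U$ has no certificate of the second kind, $U\restriction\tau$ has no proper extension satisfying $\sigma$. Therefore $U=W_{z_i}$. But then $z_i$ provides a certificate for $U$. So there is no such $M$, and both (1) and (2) fail.
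\end{proof}

Theorem \ref{Spectra} follows from Proposition \ref{Upper}, Lemma \ref{Tight} and Theorem \ref{Realize}. We give three instances.

\begin{cor}
Each of the following holds for some sentence of $\Lw$ that has models of all infinite cardinalities and whose $AP$ and $JEP$ spectra coincide.
\begin{enumerate}
\item $AP$ holds in $\aleph_1$ iff there is no Suslin tree.
\item For a prescribed set $A\subseteq\omega$, $AP$ holds in $\aleph_n$ iff $n\in A$.
\item Below the first weakly inaccessible, $AP$ holds exactly in the singular cardinals.
\end{enumerate}
\end{cor}

\begin{proof}
For (1), let $\theta$ say that if $R$ is a partial order in which the predecessors of each point form a chain, then $\bar{S}$ gives an infinite descending sequence, or an injection of the universe into a chain or an antichain.

For (2), let $\chi_n$ be a relational sentence of $\Lw$ whose infinite models have exactly the cardinalities $\aleph_0,\ldots,\aleph_n$, and let $\chi_{-1}$ be false. Using disjoint copies of the vocabularies, let $\theta$ be
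\[
\bigwedge_{n\notin A}\bigl(\chi_n(\bar{R}_n)\rightarrow\chi_{n-1}(\bar{S}_n)\bigr).
\]

For (3), let $\theta$ say that if $R$ is a linear order, then $\bar{S}$ gives an infinite descending sequence, an injection of the universe into a proper initial segment, or a cofinal map defined on a proper initial segment.
\end{proof}

\noindent
\textbf{Remark}. The models of $\phi_\theta$ are not closed under unions of chains, because the complement of $W$ must be finite. So Theorem \ref{Spectra} classifies the spectra of sentences under embeddings, and it does not classify the spectra of abstract elementary classes. The examples in Theorems \ref{Scott} and \ref{Universal} are abstract elementary classes. We do not know whether absoluteness of $AP$ in $\aleph_1$ can fail between models of GCH for a Scott sentence.

\end{document}
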